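\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sU}{\mathcal U}
\newcommand{\sM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\op}{\mathrm{op}\,}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
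\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}
\title{Cobordism of singular toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic cobordism, toric varieties, operational theories}
\subjclass[2020]{Primary 14C25; Secondary 14M25, 19E15}

\begin{abstract}
We compute the equivariant and the ordinary operational cobordism rings of an arbitrary toric variety as rings of invariants in a Stanley--Reisner algebra. The description is integral and holds for every oriented cohomology theory with localization, over every field. In characteristic zero, we also compute the algebraic bordism groups directly from the fan.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field. All schemes below are separated and of finite type over $k$, and $\Sm$ is the category of smooth quasi-projective ones. In characteristic zero, Levine and Morel \cite{LM} constructed the universal oriented cohomology theory $\Omega^*$ on $\Sm$, whose coefficient ring is the Lazard ring $\bL$. Krishna and Uma \cite{KU} computed it for smooth toric varieties. The equivariant ring is a Stanley--Reisner power series ring, and the ordinary ring is its quotient by one relation for each character. An algebraic model for other formal group laws is given in \cite{Wong}, and recent applications to matroids appear in \cite{GP}. Our purpose is to remove the smoothness hypothesis.

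A singular variety $X$ has bordism groups $\Omega_*(X)$, which carry no product, and an operational cobordism ring $\op\Omega^*(X)$, constructed by Gonz\'alez and Karu \cite{GK2}. Both reduce to $\Omega^*(X)$ when $X$ is smooth. For quasi-projective toric $X$, the torus-equivariant operational ring is the ring of piecewise power series \cite{GK2}. Annala \cite{An} proved that $\op\Omega^*(X)$ is the $\bL$-dual of $\Omega_*(X)$ for complete toric $X$, and computed $\Omega_*(X)$ in examples by resolving singularities. For complete $X$, the operational Chow ring and $K$-ring are described by weights on the fan \cite{FS,Shah}. These works do not give a presentation of either non-equivariant cobordism object for a general fan. One cannot obtain the ordinary ring as a quotient of the equivariant one, as is done in \cite{KU}: the forgetful map fails to be surjective already in Chow theory \cite{KP,CS}.

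Our strategy is to add variables. We form the Krishna--Uma ring on a set of lattice points large enough to generate the lattice of every cone. This is the cobordism ring of a smooth toric Artin stack over $X$, essentially a fantastack of Geraschenko and Satriano \cite{GS}. The Chow rings of such stacks were computed in \cite{EM}. We show that the classes coming from $X$ are exactly those which are invariant under the linear relations among the chosen points in each cone. The idea of embedding operational classes in the ring of a stack is due to Edidin and Satriano \cite{ES}. They proved injectivity for the rational Chow rings of properly stable good moduli spaces and raised the problem of describing the image. See also \cite{Stk} for pull-backs to canonical toric stacks.

We now fix the notation for the main results. Let $T$ be a split torus of rank $n$, with lattice of one-parameter subgroups $M$ and character lattice $M^\vee$. Let $X=X(\Delta)$ be the toric variety of an arbitrary fan $\Delta$ in $M_{\mathbb R}$. For $\sigma\in\Delta$, let $O_\sigma$ be its orbit, $M_\sigma$ the group generated by $\sigma\cap M$, and $\sigma^\perp\subset M^\vee$ the annihilator of $M_\sigma$.

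Choose a finite set $V$ of non-zero lattice points in the support of $\Delta$ such that $V\cap\sigma$ generates the group $M_\sigma$ for every $\sigma$. A subset of $V$ is a \emph{face} if it lies in a cone of $\Delta$. A \emph{relation} is a vector $w\in\Z^V$ with $\sum w_vv=0$ whose support $|w|$ is a face. Choose a finite set $W$ of relations such that, for every $\sigma$, the elements of $W$ supported in $\sigma$ generate all the relations supported in $\sigma$.

Let $h^*$ be an oriented cohomology theory on $\Sm$ with localization, with coefficient ring $R$ and formal group law $F$. Let $G\subset T$ be a closed subgroup scheme and $G^\perp\subset M^\vee$ the group of characters trivial on $G$. The ring $\op h^*_G(X)$ consists of the compatible families of classes on smooth schemes mapping to $[X/G]$ (Definition~\ref{defn:op}). We omit $G$ when it is trivial. For $h^*=\Omega^*$, this gives the operational ring of \cite{GK2} (Proposition~\ref{prop:compare} and Corollary~\ref{cor:pps}).

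Take variables $t_v$ $(v\in V)$ and $s$ of degree one. Put $t_J=\prod_{v\in J}t_v$, and let $\theta_\chi$ be the sum, under the law $F$, of the series $[\pr{\chi}{v}]_F\,t_v$. Set
\begin{align*}
A_G&=R[[t_v]]\big/\big(t_J:\ J\text{ is not a face};\ \ \theta_\chi:\ \chi\in G^\perp\big),\\
A_G^w&=A_G[[s]]\big/\big(s\,t_J:\ J\cup|w|\text{ is not a face}\big).
\end{align*}
Power series rings are graded, and we divide by the closures of the indicated ideals. Thus each ring is, degree by degree, the limit of its quotients by the powers of the ideal of the variables. We call $f\in A_G$ \emph{$w$-invariant} if
\begin{equation}\label{eqn:inv}
f\big((t_v+_F[w_v]_F\,s)_{v}\big)=f\big((t_v)_v\big)\quad\text{in }A^w_G.
\end{equation}
Let $A_G^{\rm inv}$ be the subring of elements which are $w$-invariant for all $w\in W$.

\begin{thm}\label{thm:A}
For every field $k$, every fan $\Delta$, and all $h^*$, $G$, $V$, $W$ as above, there is a natural isomorphism of graded $R$-algebras
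\[
\Psi_X:A_G^{\rm inv}\xrightarrow{\ \cong\ }\op h^*_G(X).
\]
\end{thm}

For the trivial group, the power series can be cut off at the dimension of $X$.

\begin{thm}\label{thm:B}
The ring $\op h^*(X)$ is isomorphic to the subring of
\[
\ov A=\frac{R[t_v]}{\big(t_J:\ J\text{ is not a face};\ \ \theta_\chi:\ \chi\in M^\vee\big)+(t_v)^{n+1}}
\]
consisting of the elements which satisfy \eqref{eqn:inv} modulo $(t_v,s)^{n+1}$ for all $w\in W$.
\end{thm}

Here $(t_v)$ and $(t_v,s)$ are the ideals generated by all the variables. So $\op\Omega^*(X)$ is the kernel of an explicit map of finitely presented $\bL$-modules, and its product is multiplication of polynomials. If $\Delta$ is smooth, one can take for $V$ the primitive ray generators and $W=\emptyset$. The two theorems then give the two presentations of \cite{KU}.

For the bordism groups, let $S=\Omega^*_T(k)$ and let $x_\chi\in S$ be the first Chern class of a character $\chi$. Put $S_\sigma=S/(x_\chi:\chi\in\sigma^\perp)$. Let $C_\Delta$ be the cochain complex with $C_\Delta^p=\bigoplus_{\dim O_\sigma=p}S_\sigma$, whose differential is the signed sum of the restrictions to facets. Choose a basis $(\chi_i^\sigma)_i$ of each lattice $\sigma^\perp$.

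\begin{thm}\label{thm:C}
Suppose that $k$ has characteristic zero. For every fan $\Delta$, there are isomorphisms of graded modules
\[
\Omega^T_{-*}(X)\cong\Ext^0_S(C_\Delta,S),\qquad \Omega_{-*}(X)\cong\Ext^0_S(C_\Delta,\bL),
\]
where $\Ext$ is taken in the derived category. The $S$-module $\Omega^T_*(X)$ has a presentation with one generator $e_\sigma$ of dimension $\dim O_\sigma$ for each cone, and relations
\begin{equation}\label{eqn:rel}
x_{\chi_i^\sigma}\,e_\sigma=\sum_{\tau>\sigma}a^\tau_{\sigma,i}\,e_\tau .
\end{equation}
The coefficients $a^\tau_{\sigma,i}\in S$ are obtained from $F$ and the chosen bases by the recursion \eqref{eqn:rec}. Setting all $x_\chi=0$ gives a presentation of $\Omega_*(X)$ over $\bL$.
\end{thm}

No subdivision of $\Delta$ enters this statement or its proof. The theorem is an integral cobordism analogue of the duality of Allday, Franz and Puppe \cite{AFP} between equivariant homology and the Atiyah--Bredon complex, and we borrow their idea of dualizing the orbit filtration. The relations \eqref{eqn:rel} deform those of \cite{Brion,FS} for Chow groups.

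A third extension of $\Omega^*$ to singular varieties is the motivic ring $MGL^{2*,*}(X)$. We do not compute it. Example~\ref{exm:MGL} shows that it is not determined by the fan.

The paper is organized as follows. Section~\ref{sec:op} recalls operational theories. Section~\ref{sec:prelim} constructs smooth varieties whose cohomology approximates $A_G$. In Section~\ref{sec:lifts}, we evaluate invariant power series on an arbitrary smooth variety over $[X/G]$. The three theorems are proved in Sections~\ref{sec:SR}, \ref{sec:ring} and \ref{sec:bordism}, and Section~\ref{sec:ex} contains examples.

\section{Recollection of oriented and operational theories}\label{sec:op}
\subsection{Oriented theories}
Let $h^*$ be an oriented cohomology theory on $\Sm$ in the sense of \cite[Definition~1.1.2]{LM}. It has \emph{localization} if
\[
h^*(Z)\to h^*(Y)\to h^*(Y\setminus Z)\to0
\]
is exact for every closed embedding $Z\subset Y$ in $\Sm$. We always assume this. Examples are $CH^*$, $K_0[\beta^{\pm1}]$ and, in characteristic zero, $\Omega^*\otimes_\bL R$ for any graded $\bL$-algebra $R$. We use the following standard consequences of the axioms, for $Y\in\Sm$.

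\begin{enumerate}
\item[(a)] There is a torsor $Y'\to Y$ under a vector bundle with $Y'$ affine (Jouanolou's trick), and $h^*(Y)\cong h^*(Y')$. Line bundles on $Y'$ come from projective spaces, so first Chern classes are nilpotent.
\item[(b)] If a section of a sum of line bundles $\bigoplus L_i$ is transverse to the zero section, then its possibly empty zero scheme has class $\prod c_1(L_i)$.
\item[(c)] Let $P\to Y$ be a torsor under a split torus. For a character $\chi$, let $P^\chi$ be the line bundle on $Y$ whose sections are the functions of weight $\chi$ on $P$. Then $h^*(P)$ is the quotient of $h^*(Y)$ by all the $c_1(P^\chi)$.
\end{enumerate}

\begin{lem}\label{lem:support}
If the supports of divisors $D_1,\dots,D_r$ on $Y\in\Sm$ have no common point, then $\prod c_1(\mathcal O(D_i))=0$.
\end{lem}
\begin{proof}
Let $D_i^\pm$ be the positive and negative parts of $D_i$. By the formal group law, $c_1(\mathcal O(D_i))$ lies in the ideal generated by the two classes $c_1(\mathcal O(D_i^\pm))$. So we may assume that each $D_i$ is effective. Then $\bigoplus\mathcal O(D_i)$ has a nowhere vanishing section, and (b) applies.
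\end{proof}

\begin{defn}\label{defn:op}
Let $G$ act on a scheme $X$. A \emph{test object} consists of $Y\in\Sm$, a $G$-torsor $Q\to Y$ and an equivariant map $\phi:Q\to X$. A morphism of test objects is an equivariant map $Q'\to Q$ over $X$. We set
\[
\op h^i_G(X)=\varprojlim_{(Y,Q,\phi)}h^i(Y),
\]
and write $c(Y)$ for the value of a class $c$ on a test object.
\end{defn}

By additivity, it is enough to use connected $Y$. For $X\in\Sm$, we have $\op h^*(X)=h^*(X)$.

\subsection{Comparison with the bivariant theory}\label{subsec:compare}
In this subsection, $k$ has characteristic zero and $h^*=\Omega^*\otimes_\bL R$. A proper map $\wt X\to X$ is an \emph{envelope} if every subvariety of $X$ is the birational image of a subvariety of $\wt X$. By Chow's lemma, resolution of singularities and Noetherian induction, a reduced scheme $X$ has a projective envelope with $\wt X\in\Sm$ and $\dim\wt X=\dim X$ which is an isomorphism over a dense open set. We call it a \emph{smooth envelope}.

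Let $h^*_{\rm FM}(X)$ be the Fulton--MacPherson operational ring of the homology theory $\Omega_*\otimes_\bL R$. The descent sequence of \cite[Theorem~1.1]{GK1} is right exact, so it holds for this theory. Hence the following extension of Kimura's theorem \cite{Ki} applies.

\begin{thm}[{\cite[\S\S3, 5]{GK2}}]\label{thm:GK}
The ring $h^*_{\rm FM}$ is contravariant for all maps of schemes and agrees with $h^*$ on $\Sm$. For a projective envelope $\pi:\wt X\to X$, the map $\pi^*$ is injective. If $\pi$ is an isomorphism over a dense open set $X\setminus Z$, then a class on $\wt X$ comes from $X$ if and only if its restriction to $\pi^{-1}(Z)$ comes from $Z$.
\end{thm}

For $Y\in\Sm$, let $\fn(Y)\subset h^*(Y)$ be the $R$-span of the image of $\Omega^{>n}(Y)$. For every scheme $Z$, the $\bL$-module $\Omega_*(Z)$ is generated in dimensions at most $\dim Z$ \cite[\S4.4]{LM}. Thus $\fn(Y)$ is an ideal. It is preserved by pull-backs and by push-forwards of relative dimension zero. It contains all products of $n+1$ first Chern classes, and it vanishes if $\dim Y\le n$.

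\begin{lem}\label{lem:detect}
Let $X$ be reduced, with smooth envelope $\wt X$, and let $\dim X\le d\le\infty$. Consider a compatible family of classes in $h^*(Y)$, or in $h^*(Y)/\fn(Y)$, indexed by the maps $Y\to X$ with $Y\in\Sm$ and $\dim Y\le d$. If the family vanishes on $\wt X$, then it is zero.
\end{lem}
\begin{proof}
Let $Y$ be connected. Its generic point lifts to $\wt X$. So there is a projective birational map $\rho:Y'\to Y$ in $\Sm$ such that $Y'\to X$ factors through $\wt X$, and the family vanishes on $Y'$. The class $\rho_*(1)-1$ is supported on a proper closed subset. It therefore lies in $\bL\cdot\Omega^{\ge1}(Y)$ and is nilpotent. Hence $\rho_*\rho^*$ is multiplication by a unit, and $\rho^*$ is injective both on $h^*(Y)$ and on $h^*(Y)/\fn(Y)$.
\end{proof}

\begin{prop}\label{prop:compare}
For $X$ reduced and $\dim X\le d\le\infty$, the map
\[
h^*_{\rm FM}(X)\to\varprojlim_{Y\to X,\ \dim Y\le d}h^*(Y)
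\]
is bijective. In particular, $h^*_{\rm FM}(X)=\op h^*(X)$.
\end{prop}
\begin{proof}
Let $\pi:\wt X\to X$ be a smooth envelope which is an isomorphism outside a reduced, nowhere dense closed subscheme $Z$. Injectivity follows from that of $\pi^*$.

Let $c$ be a compatible family. By induction on the dimension, its restriction to schemes over $Z$ comes from some $c_Z\in h^*_{\rm FM}(Z)$. The classes $c(\wt X)$ and $c_Z$ have the same pull-back to a smooth envelope of $\pi^{-1}(Z)_{\rm red}$, since this envelope has dimension at most $d$. They therefore have the same pull-back to $\pi^{-1}(Z)$. By Theorem~\ref{thm:GK}, $c(\wt X)=\pi^*c'$ for some $c'$. By Lemma~\ref{lem:detect}, $c'$ maps to $c$.
\end{proof}

\section{Preliminary results}\label{sec:prelim}
We return to an arbitrary field and theory, and to $X=X(\Delta)$. For a relation $w$, let $I_w\subset R[[t_v,s]]$ be the ideal generated by the $t_J$ with $J$ not a face and the $st_J$ with $J\cup|w|$ not a face.

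\begin{lem}\label{lem:subst}
Let $a\in\Z^V$ be supported in $|w|$. The substitution $t_v\mapsto t_v+_F[a_v]_F\,s$, $s\mapsto s$ preserves $I_w$ and sends $\theta_\chi$ to $\theta_\chi+_F[\pr{\chi}{\sum a_vv}]_F\,s$.
\end{lem}
\begin{proof}
The substitution changes $t_J$ by a multiple of $s\,t_{J\setminus|w|}$. This monomial lies in $I_w$ whenever $J\cup|w|$ is not a face, which covers both kinds of generators. The second claim holds because $F$ is commutative and associative.
\end{proof}

Taking $a=w$, we see that each side of \eqref{eqn:inv} defines a ring homomorphism $A_G\to A_G^w$.

\subsection{Universal test objects}
The following construction makes sense for any finite family $V$ of non-zero lattice points in the support of $\Delta$, with repetitions allowed. Let $\widehat X\subset\A^V$ be the open set of points $z$ for which $\{v:z_v=0\}$ is a face. The map $\Z^V\to M$ gives a homomorphism $\G_m^V\to T$ and a toric morphism $p:\widehat X\to X$. We have $p^*\chi=\prod z_v^{\pr\chi v}$. The point $p(z)$ lies in the orbit of the smallest cone containing $\{v:z_v=0\}$.

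For $j\ge1$, put
\[
B_j=\big(\widehat X\times(\A^j\setminus0)^V\big)/\G_m^V .
\]
This is an open subset of the total space of $\bigoplus_v\mathcal O_v(1)$ over $(\P^{j-1})^V$. Let $P_j\to B_j$ be the $T$-torsor induced from the defining $\G_m^V$-torsor. Then $P_j^\chi=\bigotimes\mathcal O_v(\pr\chi v)$, and $p$ induces an equivariant map $P_j\to X$. The scheme $\sU_j=P_j/G$ is a torsor over $B_j$ under the split torus $T/G$. Together with $P_j\to X$, it is a test object.

\begin{prop}\label{prop:universal}
The assignment $t_v\mapsto c_1(\mathcal O_v(1))$ gives an isomorphism $A_G/(t_v^j:v\in V)\cong h^*(\sU_j)$.
\end{prop}
\begin{proof}
The total space of $\bigoplus\mathcal O_v(1)$ has ring $R[t_v]/(t_v^j:v\in V)$. To obtain $B_j$, remove one at a time the subbundles $E_J=\{z_v=0,\ v\in J\}$ with $J$ not a face.

At each step, what remains of $E_J$ is smooth and closed, and it is the complement in $E_J$ of finitely many subbundles. By localization, its ring is generated over $R$ by the $t_v$. By (b) and the projection formula, the image of its push-forward is the ideal $(t_J)$. Thus $h^*(B_j)$ is the quotient by all these $t_J$. Finally apply (c) to $\sU_j\to B_j$, noting that $c_1(P_j^\chi)=\theta_\chi$.
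\end{proof}

The inclusions $\A^j\subset\A^{j+1}$ give morphisms of test objects. We obtain a ring homomorphism
\[
\Phi_X:\op h_G^*(X)\to A_G,\qquad c\mapsto\big(c(\sU_j)\big)_j .
\]

\section{Lifts of maps to toric varieties}\label{sec:lifts}
Cox \cite{Cox} described maps to a smooth toric variety by line bundles with sections. For a singular target, we use similar data, which are no longer unique, and we determine their ambiguity.

Fix a test object $(Y,Q,\phi)$ with $Y$ connected. Let $P$ be the $T$-torsor induced from $Q$, and extend $\phi$ equivariantly to $P$. The bundle $P^\chi$ is trivial for $\chi\in G^\perp$. For $y\in Y$, let $\sigma(y)$ be the cone with $\phi(P_y)\subset O_{\sigma(y)}$. We write $\sigma_0$ for the cone at the generic point of $Y$, and $\sigma(E)$ for the cone at the generic point of a prime divisor $E$. Every $\sigma(y)$ contains $\sigma_0$. The set
\[
Y(v)=\{y\in Y: v\in\sigma(y)\}
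\]
is closed, and it equals $Y$ exactly when $v\in\sigma_0$.

For $\chi\in\sigma_0^\perp$, the function $\phi^*\chi$ is a non-zero rational section of $P^\chi$. It is regular at $y$ if $\chi$ is non-negative on $\sigma(y)$, and invertible at $y$ if $\chi\in\sigma(y)^\perp$. Let $\dv(\chi)$ be its divisor. We write $\Pic(Y)$ additively.

\begin{defn}\label{defn:lift}
A \emph{lift} $\lambda$ of the test object consists of classes $L_v\in\Pic(Y)$ for $v\in V$ and, for each $v\notin\sigma_0$, a divisor $D_v$ of class $L_v$ supported in $Y(v)$, such that
\begin{enumerate}
\item[(i)] $P^\chi=\sum_v\pr\chi vL_v$ for all $\chi\in M^\vee$;
\item[(ii)] $\dv(\chi)=\sum_{v\notin\sigma_0}\pr\chi vD_v$ for all $\chi\in\sigma_0^\perp$.
\end{enumerate}
The lift is \emph{effective} if all the $D_v$ are effective.
\end{defn}

The divisors $\{z_v=0\}$ form an effective lift of $\sU_j$, which we call tautological. We say that $V$ is \emph{saturated} if $V\cap\sigma$ generates the monoid $\sigma\cap M$ for every $\sigma$.

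\begin{lem}\label{lem:exist}
A lift exists. If $V$ is saturated, an effective lift exists.
\end{lem}
\begin{proof}
For a prime divisor $E$, the homomorphism $\chi\mapsto\ord_E\dv(\chi)$ on $\sigma_0^\perp$ is an element $\nu_E\in M/M_{\sigma_0}$. It is zero for almost all $E$. It kills $\sigma(E)^\perp$, so it lies in $M_{\sigma(E)}/M_{\sigma_0}$. We can therefore write
\[
\nu_E\equiv\sum_{v\in\sigma(E)\setminus\sigma_0}a_{E,v}\,v\pmod{M_{\sigma_0}}
\]
with integers $a_{E,v}$, taken to be zero if $\nu_E=0$.

The element $\nu_E$ is non-negative on every $\chi\in\sigma_0^\perp$ which is non-negative on $\sigma(E)$. So it lies in the image of the cone $\sigma(E)$. Adding to a representative a large multiple of a lattice point in the relative interior of $\sigma_0$, we get a representative in $\sigma(E)\cap M$. If $V$ is saturated, we can thus take all $a_{E,v}\ge0$.

For $v\notin\sigma_0$, put $D_v=\sum_Ea_{E,v}E$ and $L_v=[D_v]$. Then $D_v$ is supported in $Y(v)$ and (ii) holds. The homomorphism
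\[
M^\vee\to\Pic(Y),\qquad\chi\mapsto P^\chi-\sum_{v\notin\sigma_0}\pr\chi vL_v
\]
vanishes on $\sigma_0^\perp$, so it is an element of $M_{\sigma_0}\otimes\Pic(Y)$. Since $V\cap\sigma_0$ generates $M_{\sigma_0}$, it has the form $\sum_{v\in\sigma_0}v\otimes L_v$. This defines the remaining $L_v$ and gives (i).
\end{proof}

Let $w\in W$. A \emph{$w$-move} changes a lift in one of the following ways.
\begin{itemize}
\item If $|w|\subset\sigma_0$, choose any $L\in\Pic(Y)$ and replace each $L_v$ by $L_v+w_vL$.
\item Otherwise, choose a divisor $D$ supported in $\bigcap_{v\in|w|}Y(v)$ and put $L=[D]$. Replace each $L_v$ by $L_v+w_vL$ and each $D_v$ by $D_v+w_vD$.
\end{itemize}
The result is again a lift, because $\sum w_vv=0$.

\begin{lem}\label{lem:moves}
Any two lifts are joined by a finite sequence of moves.
\end{lem}
\begin{proof}
Let $(L_v,D_v)$ and $(L'_v,D'_v)$ be lifts, and let $E$ be a prime divisor. For $v\notin\sigma_0$, put $b_v=\ord_E(D'_v-D_v)$. This is zero unless $v\in\sigma(E)$, and (ii) gives $\sum b_vv\in M_{\sigma_0}$. We can therefore choose integers $b_v$ for $v\in V\cap\sigma_0$ so that $b$ becomes a relation supported in $\sigma(E)$.

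Write $b=\sum m_ww$, with $w\in W$ supported in $\sigma(E)$. The $w$-moves given by the divisors $m_wE$, or by their classes when $|w|\subset\sigma_0$, make the coefficients of $E$ in $D_v$ and $D'_v$ equal. They change no other coefficient. After finitely many such steps, $D_v=D'_v$ for all $v\notin\sigma_0$.

By (i), the family $(L'_v-L_v)_{v\in\sigma_0}$ now lies in the kernel of
\[
\Z^{V\cap\sigma_0}\otimes\Pic(Y)\to M\otimes\Pic(Y).
\]
The surjection $\Z^{V\cap\sigma_0}\to M_{\sigma_0}$ and the inclusion $M_{\sigma_0}\subset M$ both split. Hence this kernel is generated by the elements $w\otimes L$ with $w\in W$ supported in $\sigma_0$. These give moves of the first kind.
\end{proof}

If $J$ is not a face, then $\bigcap_{v\in J\setminus\sigma_0}Y(v)=\bigcap_{v\in J}Y(v)$ is empty. By Lemma~\ref{lem:support} and (i), a lift $\lambda$ defines a ring homomorphism
\[
\lambda^*:A_G\to h^*(Y),\qquad t_v\mapsto c_1(L_v).
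\]

\begin{prop}\label{prop:Psi}
For $f\in A_G^{\rm inv}$, the class $\lambda^*f$ is independent of $\lambda$ and is compatible with morphisms of test objects. The resulting homomorphism $\Psi_X:A_G^{\rm inv}\to\op h^*_G(X)$ satisfies $\Phi_X\Psi_X(f)=f$.
\end{prop}
\begin{proof}
Let $\lambda'$ be obtained from $\lambda$ by a $w$-move with class $L$. If $J\cup|w|$ is not a face, then the sets $Y(v)$ with $v\in J\cup|w|$ have no common point. For either kind of move, Lemma~\ref{lem:support} gives $c_1(L)\prod_{v\in J}c_1(L_v)=0$. So $\lambda^*$ extends to $A_G^w$ by $s\mapsto c_1(L)$. This extension takes the two sides of \eqref{eqn:inv} to $\lambda'^*f$ and $\lambda^*f$. Lemma~\ref{lem:moves} now gives the independence.

Let $g:Y'\to Y$ be a morphism of connected test objects, and let $\sigma_0'\supset\sigma_0$ be the generic cone of $Y'$. For $v\notin\sigma_0'$, the image of $g$ is not contained in $Y(v)$. Thus $g^*D_v$ is defined and is supported in $Y'(v)$. The data $(g^*L_v,g^*D_v)$ clearly satisfy (i). For $\chi\in\sigma_0'^\perp$, only the vectors $v\notin\sigma'_0$ contribute to (ii) on $Y$, and this identity pulls back to (ii) on $Y'$. So lifts pull back to lifts, which proves the compatibility.

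The last assertion follows by using the tautological lift of $\sU_j$.
\end{proof}

\section{Stanley--Reisner presentations}\label{sec:SR}
It remains to show that every operational class is given by an invariant power series.

\begin{lem}\label{lem:effective}
Let $c\in\op h_G^*(X)$, and let $\lambda$ be an effective lift of a connected test object $Y$. Then $c(Y)=\lambda^*\Phi_X(c)$.
\end{lem}
\begin{proof}
By (a), we may assume that $Y$ is affine. For $v\notin\sigma_0$, represent $L_v$ by $\mathcal O(D_v)$ and let $z_v$ be its canonical section. For $v\in\sigma_0$, choose a line bundle representing $L_v$ and put $z_v=0$. The set of $v$ with $z_v(y)=0$ lies in $\sigma(y)$, so it is a face. For large $j$, choose $j$ generating sections of each $L_v$. These data define a map $g:Y\to B_j$. Put $P'=g^*P_j$, with its equivariant map $\phi':P'\to X$.

We claim that $(P,\phi)\cong(P',\phi')$. Choose a basis $\chi_1,\dots,\chi_n$ of $M^\vee$ whose first $r$ members form a basis of $\sigma_0^\perp$. An isomorphism $P\cong P'$ amounts to isomorphisms $P^{\chi_i}\cong P'^{\chi_i}$, which exist by (i). For $i\le r$, the rational sections $\phi^*\chi_i$ and $\phi'^*\chi_i=\prod_{v\notin\sigma_0}z_v^{\pr{\chi_i}v}$ have the same divisor by (ii). So we can choose the isomorphisms to match them.

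Over a dense open subset of $Y$, both $\phi$ and $\phi'$ take values in $O_{\sigma_0}$. For $\phi'$, this holds because $V\cap\sigma_0$ lies in no proper face of $\sigma_0$. Since $\chi_1,\dots,\chi_r$ are coordinates on $O_{\sigma_0}$, the two maps agree over this open set. As $P$ is integral and $X$ is separated, they agree everywhere. This proves the claim.

The composite $Q\to P\cong P'\to P_j$ is therefore a morphism of test objects $Y\to\sU_j$. It pulls $t_v$ back to $c_1(L_v)$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:invariant}
For $c\in\op h_G^*(X)$, the series $f=\Phi_X(c)$ is $w$-invariant for every relation $w$.
\end{lem}
\begin{proof}
We may assume that $w\ne0$. Let $w^\pm$ be its positive and negative parts, and put $u=\sum w_v^+v=\sum w^-_vv$.

A cone $\sigma$ contains $u$ if and only if it contains $|w|$. Indeed, choose a cone $\tau\supset|w|$. If the face $\sigma\cap\tau$ of $\tau$ contains $u$, then it contains every summand in both expressions for $u$. The converse is clear. In particular, $u\neq 0$.

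Let $\sU'_j$ be the universal test objects of the family $V\sqcup\{u\}$, and write $s=t_u$. By Proposition~\ref{prop:universal}, the limit of their rings is
\[
A'=R[[t_v,s]]\big/\big(I_w;\ \ \theta_\chi+_F[\pr\chi u]_F\,s:\ \chi\in G^\perp\big).
\]
With respect to the original set $V$, the object $\sU'_j$ has two effective lifts, namely $D_v=\{z_v=0\}+w_v^\pm\{z_u=0\}$. Lemma~\ref{lem:effective} gives
\[
f\big((t_v+_F[w_v^+]_F\,s)_v\big)=f\big((t_v+_F[w_v^-]_F\,s)_v\big)\quad\text{in }A'.
\]
By Lemma~\ref{lem:subst} with $a=-w^-$, the substitution $t_v\mapsto t_v+_F[-w_v^-]_F\,s$ defines a homomorphism $A'\to A^w_G$. It turns the last identity into \eqref{eqn:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The map $\Psi_X$ is injective by Proposition~\ref{prop:Psi}. Let $c\in\op h^*_G(X)$. If $V$ is saturated, then $\Phi_X(c)\in A_G^{\rm inv}$ by Lemma~\ref{lem:invariant}, and $\Psi_X\Phi_X(c)=c$ by Lemmas~\ref{lem:exist} and \ref{lem:effective}.

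In general, Gordan's lemma gives a finite saturated set $V'\supset V$. Let $f'$ be the series which represents $c$ with respect to $V'$. It is invariant under all relations. Setting $t_v=0$ for $v\notin V$, we obtain an element $f\in A_G^{\rm inv}$. A lift for $V$, extended by zeros, is a lift for $V'$. Hence $\Psi_X(f)=c$.
\end{proof}

For $G=T$, we recover the description of \cite{GK2}, now for any field and any fan. Let $R_\sigma\subset R[[t_v:v\in\sigma]]$ be the closed subalgebra generated by the images of the $\theta_\chi$. It is the power series ring on a basis of $M_\sigma^\vee$.

\begin{cor}\label{cor:pps}
The ring $\op h_T^*(X)$ is the ring $\varprojlim_{\sigma\in\Delta}R_\sigma$ of piecewise power series.
\end{cor}
\begin{proof}
Comparing monomials gives $A_T=\varprojlim_\sigma R[[t_v:v\in\sigma]]$. It also shows that \eqref{eqn:inv} can be checked separately on each cone containing $|w|$. Let $w^1,\dots,w^r$ be a basis of the relations supported in $\sigma$. A splitting of $\Z^{V\cap\sigma}\to M_\sigma$ gives $R[[t_v:v\in\sigma]]=R_\sigma[[y_1,\dots,y_r]]$, where the substitution for $w^i$ only replaces $y_i$ by $y_i+_Fs$. Setting $y_i=0$ shows that a series is invariant under this substitution exactly when it does not involve $y_i$.
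\end{proof}

\section{Cobordism ring of singular toric varieties}\label{sec:ring}
In this section, $G$ is trivial and $A=A_G$. Let $\ov A^{\rm inv}\subset\ov A$ be the subring described in Theorem~\ref{thm:B}. The variables $t_v$ need not be nilpotent in $A$, so the truncation requires an argument.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, we have to show that $A^{\rm inv}\to\ov A^{\rm inv}$ is bijective. This assertion involves the field and the theory only through $(R,F)$. We may therefore take $k=\Q$ and $h^*=\Omega^*\otimes_\bL R$, and use Subsection~\ref{subsec:compare}. Let $\wt X$ be a smooth envelope of $X$. It has dimension $n$.

If $f\in A^{\rm inv}$ maps to zero, then the value of $\Psi_X(f)$ on $\wt X$ lies in $\fn(\wt X)=0$. Lemma~\ref{lem:detect} gives $\Psi_X(f)=0$, so $f=0$.

Now let $\ov f\in\ov A^{\rm inv}$. Since $\fn(Y)$ contains all products of $n+1$ first Chern classes, a lift defines a map $\ov A\to h^*(Y)/\fn(Y)$. A $w$-move extends this map to $A^w/(t_v,s)^{n+1}$. The proof of Proposition~\ref{prop:Psi} thus attaches to $\ov f$ a compatible family $\ov c(Y)\in h^*(Y)/\fn(Y)$.

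For $\dim Y\le n$, these are classes in $h^*(Y)$. By Proposition~\ref{prop:compare}, they come from some $c\in\op h^*(X)$. The families $c$ and $\ov c$ agree on $\wt X$. By Lemma~\ref{lem:detect}, $c(Y)$ reduces to $\ov c(Y)$ for $Y$ of any dimension.

Take $Y=\sU_{n+1}$. The ring $\Omega^*(Y)$ is a quotient of $\bL[t_v]$, and $\bL$ lies in non-positive degrees. Hence $\fn(Y)=(t_v)^{n+1}$ and $h^*(Y)/\fn(Y)=\ov A$. The tautological lift gives $\ov c(Y)=\ov f$. So the element $\Phi_X(c)\in A^{\rm inv}$ maps to $\ov f$.
\end{proof}

\section{Bordism groups of singular toric varieties}\label{sec:bordism}
In this section, $k$ has characteristic zero. We fix a basis of $M^\vee$ and write $S=\bL[[x_1,\dots,x_n]]$, with augmentation ideal $\fm$. We normalize $x_\chi$ to be the class $c_1(P^\chi)$ of the universal torsor, and put $d(\sigma)=\dim O_\sigma$.

\subsection{The orbit filtration}
Let $Z\subset X$ be a locally closed union of orbits. Put $E_j=(\A^j\setminus0)^n$ and $Z_j=(Z\times E_j)/T$. The equivariant bordism groups are
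\[
\Omega^T_i(Z)=\varprojlim_j\Omega_{i+n(j-1)}(Z_j),
\]
as in \cite{Kr,An}. Homotopy invariance and localization, applied to the two projections of $(Z\times E_j\times E_{j+1})/T$, show that the transition map identifies $\Omega_*(Z_j)$ with $\Omega_*(Z_{j+1})/(x_1^j,\dots,x_n^j)$. We have $Z_1=Z$. By successive approximation, an element of the kernel of $\Omega_*^T(Z)\to\Omega_*(Z)$ has the form $\sum_ix_i\sum_{j\ge0}x_i^jb_{ij}$. Thus, as in \cite[Theorem~3.4]{Kr},
\begin{equation}\label{eqn:forget}
\Omega^T_*(Z)\otimes_S\bL\cong\Omega_*(Z).
\end{equation}
By (c), $\Omega_*((O_\sigma)_j)=S_\sigma/(x_1^j,\dots,x_n^j)$. So $\Omega^T_*(O_\sigma)$ is free over $S_\sigma$ on the fundamental class.

\begin{lem}\label{lem:exact}
For a closed union of orbits $Z'\subset Z$, the sequence
\[
0\to\Omega^T_*(Z')\to\Omega^T_*(Z)\to\Omega^T_*(Z\setminus Z')\to0
\]
is exact.
\end{lem}
\begin{proof}
By the snake lemma and induction on the number of orbits, we may assume that $Z'=O_\sigma$. Let $U_\sigma$ be the affine open set of $\sigma$. Then $Z\cap U_\sigma$ is closed in $U_\sigma$. Split $M^\vee=\sigma^\perp\oplus\Lambda$, and choose non-zero generators $\chi_1,\dots,\chi_r$ of the monoid $\sigma^\vee\cap\Lambda$. They give an equivariant closed embedding $U_\sigma\subset O_\sigma\times\A^r$ in which $O_\sigma$ is the zero section.

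Let $N_j$ be the kernel of $\Omega_*(Z'_j)\to\Omega_*(Z_j)$. Restricting to $Z\cap U_\sigma$ and pushing forward to the vector bundle shows that $N_j$ is killed by $e=\prod x_{\chi_i}$. The associated graded ring of $S_\sigma$ is a domain, and $e$ has order $r$. So $ef\in\fm^{j'}S_\sigma$ implies $f\in\fm^{j'-r}S_\sigma$. Hence $N_{j'}\to N_j$ is zero for $j'\ge nj+r$.

It follows that the surjective system $\Omega_*(Z'_j)/N_j$ has limit $\Omega^T_*(Z')$. The localization sequences
\[
0\to\Omega_*(Z'_j)/N_j\to\Omega_*(Z_j)\to\Omega_*((Z\setminus Z')_j)\to0
\]
remain exact in the limit, by the Mittag-Leffler condition.
\end{proof}

Put $\omega_\sigma=\chi^\sigma_1\wedge\dots\wedge\chi^\sigma_{d(\sigma)}$. If $\sigma$ is a facet of $\tau$, choose $v_{\tau/\sigma}\in\tau\cap M$ generating $M_\tau/M_\sigma$. Define a sign $[\tau:\sigma]$ by the contraction formula
\[
\iota_{v_{\tau/\sigma}}\omega_\sigma=(-1)^{d(\sigma)}[\tau:\sigma]\,\omega_\tau .
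\]
These are incidence numbers for the fan. The differential of $C_\Delta$ is the sum of the quotient maps $S_\tau\to S_\sigma$, multiplied by these signs.

\begin{prop}\label{prop:dual}
The module $\sM=\Omega^T_{-*}(X)$ has a finite resolution $\mathcal P$ by finitely generated graded free $S$-modules, with a quasi-isomorphism $\Hom_S(\mathcal P,S)\to C_\Delta$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:exact}, the unions of the orbits of dimension at most $p$ define an increasing filtration $\sM_p$ of $\sM$, with $\gr_p\sM=\bigoplus_{d(\sigma)=p}S_\sigma[O_\sigma]$.

The Koszul complex on the elements $x_{\chi_i^\sigma}$ resolves $S_\sigma$. Thus $\Ext^q_S(S_\sigma[O_\sigma],S)$ vanishes for $q\ne d(\sigma)$. For $q=d(\sigma)$, it is free over $S_\sigma$ on the class $\kappa_\sigma$ dual to the top Koszul generator, and $\kappa_\sigma$ has degree zero. On $\sigma^\perp$, the map $\chi\mapsto x_\chi$ is additive modulo the square of the kernel of $S\to S_\sigma$. So a change of basis of $\sigma^\perp$ multiplies $\kappa_\sigma$ by its determinant $\pm1$.

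The horseshoe lemma assembles these Koszul complexes into a filtered resolution $\mathcal P$ of $\sM$. Its dual $K$ has a decreasing filtration. The complex $\gr^pK$ lies in degrees at most $p$, and its only cohomology is
\[
H^p(\gr^pK)=\Ext^p_S(\gr_p\sM,S)=\bigoplus_{d(\sigma)=p}S_\sigma\kappa_\sigma .
\]
All of $K^p$ lies in the $p$-th step of the filtration, so we have maps $K^p\to\gr^pK^p\to H^p(\gr^pK)$. They form a chain map to the complex whose differentials are the connecting homomorphisms of the sequences
\[
0\to\gr_p\sM\to\sM_{p+1}/\sM_{p-1}\to\gr_{p+1}\sM\to0 .
\]
If we filter the target by cohomological degree, this chain map is a quasi-isomorphism on each graded piece. It is therefore a quasi-isomorphism.

It remains to identify the differentials. Let $d(\tau)=p$ and $d(\sigma)=p+1$. By naturality for closed and open embeddings, the $(\tau,\sigma)$-component is the connecting map of
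\[
0\to\Omega^T_*(O_\tau)\to\Omega^T_*(O_\tau\cup O_\sigma)\to\Omega^T_*(O_\sigma)\to0 .
\]
If $\sigma$ is not a facet of $\tau$, then both orbits are closed in their union, and the component is zero.

Otherwise, choose $\chi\in\sigma^\perp$ with $\pr\chi{v_{\tau/\sigma}}=1$. Then $O_\tau\cup O_\sigma\cong O_\tau\times\A^1$, with coordinate $\chi$ on the second factor. The sequence becomes
\[
0\to S_\tau\xrightarrow{x_\chi}S_\tau\to S_\sigma\to0 .
\]
The Koszul complex for the basis $(\chi,\chi_1^\tau,\dots,\chi^\tau_p)$ of $\sigma^\perp$ is the cone of $x_\chi$ on the Koszul complex of $\tau$. So the connecting map sends $\kappa_\tau$ to $[\tau:\sigma]\kappa_\sigma$, up to a sign which depends only on $p$. After rescaling each term by a sign, the target complex is $C_\Delta$.
\end{proof}

\subsection{The relations}
We now build an explicit free resolution of $C_\Delta$, by the method of Wall \cite{Wall}. Put $y_i^\sigma=x_{\chi_i^\sigma}$ and $S^\sigma=\bL[[y_1^\sigma,\dots,y^\sigma_{d(\sigma)}]]\subset S$. For $\sigma\le\tau$, we have $S^\tau\subset S^\sigma$, and $F$ expresses the $y^\tau_i$ in terms of the $y_i^\sigma$.

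Let $K_\sigma=S^\sigma\otimes\bigwedge\sigma^\perp$ be the Koszul complex, with $\partial\chi_i^\sigma=y_i^\sigma$. Omitting $\sigma$ from the notation, let $\chi_J$ be the ordered exterior monomials. Define a continuous $\bL$-linear operator $\eta$ on $K_\sigma$ as follows. If $a\ne0$ and the least $i$ with $a_i>0$ is smaller than every element of $J$, put
\[
\eta(y^a\chi_J)=(y^a/y_i)\,\chi_i\wedge\chi_J .
\]
In all other cases, put $\eta(y^a\chi_J)=0$. This is the standard contraction: $1-\partial\eta-\eta\partial$ is the projection onto the constants in exterior degree zero.

On $K_\Delta=\bigoplus_\sigma S\otimes_{S^\sigma}K_\sigma$, define $S$-linear maps $D_r$ for $r\ge 0$. Put $D_0=\partial$ and $D_1(1_\tau)=\sum_\sigma[\tau:\sigma]1_\sigma$. For every other pair consisting of $r\ge1$ and an exterior monomial $b$, put
\begin{equation}\label{eqn:rec}
D_rb=-\eta\Big(\sum_{i=1}^rD_iD_{r-i}b\Big).
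\end{equation}
This is a recursion on $r$ and then on the exterior degree of $b$. Inductively, $D_r$ raises the exterior degree by $r-1$ and maps $K_\tau$ into the sum of the $K_\sigma$, where $\sigma$ runs over the faces of $\tau$ of codimension $r$. In particular, $\eta$ can be applied, and $D_r=0$ for $r>n$.

Put $D=\sum D_r$. Let $\omega_{\sigma,i}$ be $(-1)^{i-1}$ times the monomial obtained from $\omega_\sigma$ by omitting $\chi_i^\sigma$. The coefficients in Theorem~\ref{thm:C} are defined by
\begin{equation}\label{eqn:coef}
D\omega_\tau=\sum_iy_i^\tau\,\omega_{\tau,i}-\sum_{\sigma<\tau}\sum_ia^\tau_{\sigma,i}\,\omega_{\sigma,i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:dual} gives $\Ext^0_S(C_\Delta,N)=H_0(\mathcal P\otimes_SN)=\sM\otimes_SN$ for every graded $S$-module $N$. Taking $N=S$ and $N=\bL$, and using \eqref{eqn:forget}, we obtain the two isomorphisms.

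Next we show that $D^2=0$. Put $\Gamma_r=\sum_{i=0}^rD_iD_{r-i}$. We prove $\Gamma_rb=0$ by induction on $r$ and then on the exterior degree $q$ of $b$. The cases $r=0$ and $(r,q)=(1,0)$ are clear.

In the other cases, let $z$ be the sum in \eqref{eqn:rec}. Since $D$ commutes with $D^2$ and $\Gamma_{r'}=0$ for $r'<r$, we have
\[
\partial z=\partial\Gamma_rb=\Gamma_r\partial b=0 .
\]
The element $z$ has exterior degree $q+r-2$, which is zero in only two cases. If $(r,q)=(2,0)$, then $z=0$ by the incidence relations. If $(r,q)=(1,1)$, then $z$ is a multiple of some $y_i^\tau$ and has no constant term. So $\partial\eta z=z$ in every case, and $\Gamma_rb=\partial D_rb+z=0$.

Give $\chi^\sigma_J$ the cohomological degree $d(\sigma)-|J|$. Then $(K_\Delta,D)$ is a complex of finite free $S$-modules in degrees $0,\dots,n$. Send $1_\sigma$ to $1\in S_\sigma$ and all the other exterior monomials to zero. This is a chain map $K_\Delta\to C_\Delta$, and filtering by $d(\sigma)$ shows that it is a quasi-isomorphism.

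Hence $\Ext^0_S(C_\Delta,S)$ is the cokernel of the transpose of $D:K_\Delta^0\to K^1_\Delta$. These two modules have bases $\{\omega_\tau\}$ and $\{\omega_{\sigma,i}\}$. If $\{e_\tau\}$ is the basis dual to $\{\omega_\tau\}$, then \eqref{eqn:coef} gives exactly the relations \eqref{eqn:rel}. The last assertion follows from \eqref{eqn:forget}.
\end{proof}

If $\sigma$ is a facet of $\tau$, then modulo $\fm$ the corresponding component of $D_1$ in exterior degree $q$ is $(-1)^q[\tau:\sigma]$ times the inclusion $\bigwedge^q\tau^\perp\subset\bigwedge^q\sigma^\perp$. So the constant term of $a^\tau_{\sigma,i}$ is $\pr{\chi_i^\sigma}{v_{\tau/\sigma}}$, as in the presentation of the Chow groups. For a face of codimension $r$, the constant term is an element of $\bL$ of dimension $r-1$.

\section{Examples}\label{sec:ex}
\begin{exm}
Let $X=\P(1,\dots,1,d)$ have dimension $n\ge2$, with $d\ge2$. The lattice $M$ is generated by $v_0,\dots,v_n$ subject to $v_1+\dots+v_n=dv_0$. The rays are spanned by $v_1,\dots,v_n$ and $v_\infty=-v_0$. We take $V=\{v_0,\dots,v_n,v_\infty\}$, and let $W$ consist of the defining relation.

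Write $u=t_{v_\infty}$. The equations $\theta_\chi=0$ identify $t_{v_1},\dots,t_{v_n}$ with a single variable $y$ and give $t_{v_0}=u-_F[d]_F\,y$. Thus
\[
A=R[[y,u]]\big/\big(uy^n,\ u(u-[d]_F\,y)\big).
\]
The ring $A^w$ is obtained by adjoining $s$ with $su=0$. Condition \eqref{eqn:inv} reads $f(y+_Fs,0)=f(y,0)$, which says that $f(y,0)$ is constant. Therefore
\[
\op h^*(X)=R\ \oplus\ u\cdot R[y]/(y^n),\qquad u^2=u\cdot[d]_F\,y .
\]
This agrees with the topological description of $X$ as the Thom space of $\mathcal O(d)$ over $\P^{n-1}$. The variable $y$ is not nilpotent in $A$, so the invariance condition cannot be omitted.
\end{exm}

\begin{exm}\label{exm:MGL}
Suppose that $k$ has characteristic zero. Let $\Delta$ be the fan over the faces of the cube $[-1,1]^3$, in the lattice generated by its vertices. Then $X$ has six nodes. A projective small toric resolution $\wt X$ has Picard rank five and contains six exceptional lines.

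We use cdh descent for $MGL$ \cite{Ci}, together with $MGL^{3,2}(k)=0$ and $MGL^{1,1}(k)=H^{1,1}(k)=k^\times$ \cite{Ho}. They give an exact sequence
\[
MGL^{3,2}(\wt X)\to(k^\times)^6\to MGL^{4,2}(X).
\]
The first map factors through the motivic cohomology group $H^{3,2}(\wt X)=\Pic(\wt X)\otimes k^\times=(k^\times)^5$, on which it is given by an integer matrix. Its cokernel therefore surjects onto $k^\times$. So the cardinality of $MGL^{4,2}(X)$ is at least that of $k$, and $MGL^{2*,*}(X)$ has no description in terms of $\Delta$ alone.
\end{exm}

\end{document}
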